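# A short proof of Zharkov's correspondence for singular Monge–Ampère structures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Zharkov [Z, Theorem 4.2] showed that singular solutions of the split Monge–Ampère equation correspond to Monge–Ampère bi-polyhedral integral Kähler affine structures (bi-PIKAS). These are his local models for collapsed Calabi–Yau metrics. We take this as the main theorem of [Z], since its other theorem, the generalized Gibbons–Hawking ansatz, goes back to Pedersen and Poon [PP].

**Previous work.** The proof in [Z] works off the discriminant. It computes the Hessian of a partial Legendre transform by block matrix inversion, and compares local potentials on overlaps. It then finds the monodromy by applying Stokes' theorem to multivalued mixed derivatives, and obtains the converse by reversing these steps. Streets and Warren [SW] also prove the smooth local step, using a Schur complement. I know of no other proof of the singular statement.

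**What is new.** We integrate the equation across the discriminant. Its source term is a fourth derivative of $\phi(s)\psi(t)$, the product of the support functions of two simplices. Both sides of the correspondence then amount to a decomposition

$$F+G=-\phi\psi .$$

The solution is $(F_{ss},G_{tt})$, and the two dual affine structures are given by $F_s$ and $G_t$. All charts and transition maps are read off from this identity, and the converse follows by differentiating it. No matrix is inverted, no function is multivalued, and no monodromy has to be computed.

The main tool is the Poincaré lemma: a closed 1-current on a convex open set is the differential of a distribution. The proof also settles two points not treated in [Z]: the polyhedral maps are injective, and the metric of a bi-PIKAS is integrable across the discriminant.

Lemma 2 uses Hitchin's description of Hessian metrics as Lagrangian submanifolds [H]. Single functions serving as potentials in several affine charts appear, for polytopes, in [HZ] and [AH].

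The proof occupies Section 3. Sections 4 and 5 are supplements, which shorten the proofs of the Gibbons–Hawking ansatz and of the identification of its complex structure.

## 2. Statement

Let $N\cong\mathbb Z^{n+l+1}$. Let $\tau\subset N$ be an $n$-simplex with vertices $w$, and $\sigma\subset N^*$ an $l$-simplex with vertices $v$, such that $\langle v,w\rangle=1$ for all $v,w$. Fix vertices $v_0,w_0$. Take a basis of $\sigma^\perp\cap N$, extend it to a basis of $v_0^\perp\cap N$, and append $w_0$. In this basis and its dual,

$$w=(-a_w,0,1),\qquad v=(0,-b_v,1),\qquad a_w\in\mathbb Z^n,\ b_v\in\mathbb Z^l .$$

For $s\in N^*_{\mathbb R}/\sigma=\mathbb R^n$ and $t\in N_{\mathbb R}/\tau=\mathbb R^l$, put

$$\phi(s)=\max_w a_w\cdot s,\qquad \psi(t)=\max_v b_v\cdot t .$$

The cones dual to $\sigma$ and $\tau$ have boundaries

$$\partial\Sigma^\vee=\{(y,t,\psi(t))\},\qquad \partial\mathcal T^\vee=\{(s,x,\phi(s))\}.$$

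The corner loci of $\phi$ and $\psi$ are Zharkov's complexes $\Pi(\tau)$ and $\Pi(\sigma)$. Their complements are the unions of the open cones of linearity $Q_w$ and $Q_v$.

As in the definition of a bi-PIKAS in [Z], let $R\subset\mathbb R^n\times\mathbb R^l$ be a convex domain. Put $D=\Pi(\tau)\times\Pi(\sigma)$ and $R^\circ=R\setminus D$. Then $R^\circ$ is covered by the sets

$$U_v=R\cap\{t\in Q_v\},\qquad U_w=R\cap\{s\in Q_w\}.$$

Indices $i,j,k$ refer to $s$, and $p,q,r$ to $t$. Repeated indices are summed. Subscripts $s,t$ denote gradients and Hessians.

**Solutions.** A *split Monge–Ampère solution of type $(\sigma,\tau)$* is a pair $V,W$ of positive definite matrix functions on $R^\circ$ such that:

- $\det V=\det W$;
- locally on $R^\circ$, $V=K_{ss}$ and $W=-K_{tt}$ for a smooth *potential* $K$;
- $V$ and $W$ are locally integrable on $R$, and as distributions on $R$,

$$\partial_i\partial_jW_{pq}+\partial_p\partial_qV_{ij}=-\,\partial_i\partial_j\phi(s)\;\partial_p\partial_q\psi(t). \tag{1}$$

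This is the equation of [Z], whose wall currents $\gamma_\tau,\gamma_\sigma$ are $d(\phi_s),d(\psi_t)$ up to orientation. The sign is that of the model equation $\Delta V=-\delta$ in [Z, §3.3].

**Structures.** A *Monge–Ampère bi-PIKAS of type $(\sigma,\tau)$* is a pair of open topological embeddings

$$Y=(y,t,\psi):R^\circ\to\partial\Sigma^\vee,\qquad X=(s,x,\phi):R^\circ\to\partial\mathcal T^\vee$$

satisfying condition (MA) below. The affine chart $\xi$ is $Y\in v^\perp$ on $U_v$, and $Y \bmod w$ on $U_w$. The dual chart $\xi^*$ is $X\bmod v$ on $U_v$, and $X\in w^\perp$ on $U_w$. In coordinates,

$$\begin{aligned}
U_v:&\quad \xi=(y,\,t), & \xi^*&=(s,\,x+\phi\, b_v),\\
U_w:&\quad \xi=(y+\psi\, a_w,\,t), & \xi^*&=(s,\,x).
\end{aligned}\tag{2}$$

**(MA)** On each of these sets, $\xi$ is a smooth coordinate system, and locally $\xi^*=\nabla\Psi(\xi)$, where $g=\operatorname{Hess}\Psi$ is positive definite with determinant 1.

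The transition maps are thus the projections $v^\perp\to N_{\mathbb R}/w$ prescribed in [Z], namely the integral shears $(y,t)\mapsto(y+(b_v\cdot t)a_w,t)$. In particular, the monodromy along a loop $(v\,w\,v'\,w')$ is $Y\mapsto Y+\langle v'-v,Y\rangle(w'-w)$.

Three conventions need to be made explicit.

1. As in Zharkov's proof, points are labelled by $(s,t)=(X\bmod\sigma,\ Y\bmod\tau)$. These are always local coordinates, because $g=\langle d\xi^*,d\xi\rangle$ vanishes on any vector killed by $ds$ and $dt$.

2. We identify structures that differ by the following affine automorphisms of the two cones, with $B,c,c'$ constant:
$$(y,x)\mapsto(y+Bt+c,\ x-B^{T}s+c'). \tag{3}$$
This ambiguity is implicit in [Z], where $(V,W)$ determines $K$ only up to a *bi-affine* function $s\cdot Bt+c\cdot s-c'\cdot t+c''$.

3. As in [HZ, §2.2], the structure lives on the smooth part $R^\circ$, and this is what the proof in [Z] constructs. We neither assume nor assert that $X$ and $Y$ extend over $D$ or beyond $R$. The wording of [Z], which restricts homeomorphisms defined on all of $\mathbb R^n\times\mathbb R^l$, cannot be taken literally. Indeed, for $n=l=1$ and unit simplices, $V=W=-\frac1{4\pi}\log(s^2+t^2)$ is a solution on the unit disc. There is no solution on the plane, where positive superharmonic functions are constant.

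**Theorem 1.** *Split Monge–Ampère solutions of type $(\sigma,\tau)$ on $R$ are in bijection with Monge–Ampère bi-PIKAS of type $(\sigma,\tau)$ on $R$. The metric is*

$$g=V_{ij}\,ds_i\,ds_j+W_{pq}\,dt_p\,dt_q .$$

*A solution and a structure correspond exactly when there are distributions $F,G$ on $R$ with*

$$F+G=-\phi\psi,\qquad y=F_s,\quad x=G_t,\qquad V=F_{ss},\quad W=G_{tt}. \tag{4}$$

## 3. Proof

**Lemma 2.** *Smooth maps $\xi=(\tilde y,t)$ and $\xi^*=(s,\tilde x)$ locally satisfy (MA) if and only if locally $\tilde y\cdot ds-\tilde x\cdot dt=dK$, where $K_{ss}$ and $-K_{tt}$ are positive definite with equal determinants. In that case $g=K_{ss}\,ds^2-K_{tt}\,dt^2$.*

*Proof.* Condition (MA) says that the tensor

$$g=ds_i\otimes d\tilde y_i+d\tilde x_p\otimes dt_p$$

is symmetric and positive definite, and that $\xi$ and $\xi^*$ have equal Jacobian determinants. Symmetry says that $\tilde y\cdot ds-\tilde x\cdot dt$ is closed. Substitute $\tilde y=K_s$ and $\tilde x=-K_t$. The mixed terms of $g$ cancel, and the two Jacobian determinants are $\det K_{ss}$ and $\det(-K_{tt})$. ∎

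**Lemma 3.** *Let $A,C$ be symmetric matrices of distributions on a convex domain, with*

$$\partial_kA_{ij}=\partial_jA_{ik},\qquad \partial_rC_{pq}=\partial_qC_{pr},\qquad \partial_p\partial_qA_{ij}=\partial_i\partial_jC_{pq}.$$

*Then $A=F_{ss}$ and $C=F_{tt}$ for a distribution $F$, unique up to a bi-affine function.*

*Proof.* The currents $\partial_pA_{ij}\,ds_j+\partial_iC_{pq}\,dt_q$ are closed, so they equal $dE_{ip}$ for some distributions $E_{ip}$. The rows of the symmetric matrix $\begin{pmatrix}A&E\\E^T&C\end{pmatrix}$ are then closed 1-currents. Two more applications of the Poincaré lemma show that this matrix is a Hessian.

If $H_{ss}=0$ and $H_{tt}=0$, then all third derivatives of $H$ vanish, so $H$ is bi-affine. ∎

### From a solution to a structure

Almost every slice $t=\text{const}$ misses $D$, so by Fubini $\partial_kV_{ij}=\partial_jV_{ik}$ as distributions on $R$. The same argument applies to $W$. By (1), Lemma 3 applies to $A=V$ and $C=-W-(\phi\psi)_{tt}$. Take the resulting $F$ and define $G,y,x$ by (4). Then $F_{ss}=V$ and $G_{tt}=W$.

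On $U_v$ the function $\psi$ is linear, so $F_{tt}=-W$. By the uniqueness in Lemma 3, $F$ differs from each local potential by a bi-affine function. Hence $F$ is a smooth potential on $U_v$. Likewise $-G$ is a smooth potential on $U_w$.

Since $F+G=-\phi\psi$, the charts (2) are

$$\begin{aligned}
U_v:&\quad \xi=(F_s,t), & \xi^*&=(s,-F_t),\\
U_w:&\quad \xi=(-G_s,t), & \xi^*&=(s,G_t).
\end{aligned}$$

So $y$ and $x$ are continuous on $R^\circ$, and Lemma 2 gives (MA) and the formula for $g$.

It remains to see that $Y$ and $X$ are embeddings. Let $(s,t)$ and $(s+h,t)$ be distinct points of $R^\circ$. For $t'\notin\Pi(\sigma)$ near $t$,

$$h\cdot\big(y(s+h,t')-y(s,t')\big)=\int_0^1h\cdot V(s+\lambda h,t')h\,d\lambda .$$

The right side has a positive lower bound independent of $t'$, because $V$ is positive along the segment and continuous near $(s,t)$. Letting $t'\to t$ shows that $Y$ is injective. It is open by invariance of domain. The same holds for $X$.

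### From a structure to a solution

By Lemma 2, $g=V\,ds^2+W\,dt^2$, where $V,W$ are positive definite, have equal determinants, and have local potentials on $R^\circ$. Moreover $V=y_s$ on each $U_v$, and $W=x_t$ on each $U_w$. Put

$$\alpha=y\cdot ds-x\cdot dt-\phi\,d\psi .$$

By (2) and Lemma 2, $\alpha$ is closed on $U_v$, and $\alpha+d(\phi\psi)$ is closed on $U_w$. So $\alpha$ is a closed current on $R^\circ$.

We check that $\alpha$ is bounded near any point $(s^0,t^0)\in R$. Choose finitely many points $s^m\notin\Pi(\tau)$ near $s^0$ whose convex hull contains a ball $|s-s^0|\le2\delta$. For $t\notin\Pi(\sigma)$ near $t^0$, the map $y(\cdot,t)$ is monotone because $y_s>0$. Thus, for $|s-s^0|<\delta$,

$$y(s,t)\cdot(s^m-s)\le y(s^m,t)\cdot(s^m-s)\le \text{const},$$

by continuity of $y$ at the points $(s^m,t^0)$. Taking convex combinations gives $\delta|y(s,t)|\le\text{const}$. The same argument bounds $x$.

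Since $D$ is polyhedral of codimension two, there are cutoffs $0\le\chi_\epsilon\le1$ vanishing near $D$, with $\chi_\epsilon\to1$ and $d\chi_\epsilon\to0$ in $L^1_{\rm loc}$. Hence $d\alpha=\lim d\chi_\epsilon\wedge\alpha=0$ on $R$. Write $\alpha=dF$ and put $G=-F-\phi\psi$. Then $F_s=y$ and $G_t=x$.

For a test function $\chi\ge0$, integration by parts on the slices $t\notin\Pi(\sigma)$ gives

$$\int\chi\operatorname{tr}V=-\int y\cdot\chi_s<\infty .$$

So $V$ is locally integrable, and the same slicing gives $V=F_{ss}$ as distributions on $R$. Likewise $W$ is locally integrable and equals $G_{tt}$. This proves (4). Applying $\partial_i\partial_j\partial_p\partial_q$ to $F+G=-\phi\psi$ gives (1).

### Bijectivity

Both constructions produce the relation (4). In it, $(y,x)$ determines $(V,W)$. By Lemma 3, $(V,W)$ determines $F$ up to a bi-affine function, and hence determines $(y,x)$ up to (3). This proves Theorem 1. ∎

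The relation (4) is symmetric under exchanging $(\tau,s,F)$ with $(\sigma,t,G)$. This is the local mirror symmetry described at the end of [Z].

## 4. Supplement: the Gibbons–Hawking ansatz

The proof in [Z, Theorem 2.1], repeated in [L] and [M], checks integrability through a differential ideal. It is shorter to write down holomorphic coordinates, as in the Legendre transform method of [HKLR]. We write $\mathrm i=\sqrt{-1}$.

**Theorem 4** ([PP], [Z]). *Let $M\to B^\circ$ be a principal $T^n$-bundle, where $B^\circ$ is open in $\mathbb R^n\times\mathbb C^l$ or $\mathbb R^n\times(\mathbb C/2\pi\mathrm i\mathbb Z)^l$, with coordinates $(u,\eta)$. Let $V,W$ be positive definite with $\det V=\det W$, and suppose that locally $V=\Phi_{uu}$ and $W=-4\Phi_{\eta\bar\eta}$ for a smooth real $\Phi$. Then the forms*

$$\mathcal F_j=\mathrm i\Big(\tfrac12\partial_{u_j}W_{pq}\,d\eta_p\wedge d\bar\eta_q+\partial_{\eta_p}V_{jk}\,du_k\wedge d\eta_p-\partial_{\bar\eta_q}V_{jk}\,du_k\wedge d\bar\eta_q\Big)$$

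*are closed. If $\mathcal F/2\pi$ represents the Chern class, there is a connection $A$ with curvature $\mathcal F$. The forms $\zeta_j=V_{jk}\,du_k+\mathrm iA_j$ and $d\eta_p$ then span the $(1,0)$-forms of a complex structure, and*

$$h=(V^{-1})_{jk}\,\zeta_j\otimes\bar\zeta_k+W_{pq}\,d\eta_p\otimes d\bar\eta_q$$

*is a Ricci-flat Kähler metric with Kähler form $\omega=du_j\wedge A_j+\frac{\mathrm i}2W_{pq}\,d\eta_p\wedge d\bar\eta_q$. The form $\Omega=\bigwedge\zeta_j\wedge\bigwedge d\eta_p$ is holomorphic, and $\Omega\wedge\bar\Omega=\mathrm{const}\cdot\omega^{n+l}$.*

*Proof.* Let $\partial,\bar\partial$ act on $\eta$ only. Put $d'=\mathrm i(\partial-\bar\partial)$ and $\Phi_j=\partial\Phi/\partial u_j$. Any function $f$ satisfies

$$dd'f=du_k\wedge d'f_{u_k}-2\mathrm i\,\partial\bar\partial f.$$

Hence $\mathcal F_j=dd'\Phi_j$ is closed. Under the cohomological hypothesis, any connection can be corrected by a 1-form from the base to have curvature $\mathcal F$. Locally, then, $A_j=d\theta_j+d'\Phi_j$ for fibre angles $\theta_j$, and

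$$\zeta_j=d(\Phi_j+\mathrm i\theta_j)-2\,\partial\Phi_j,\qquad \omega=d(u_j\,d\theta_j+d'\Phi).$$

So $\omega$ is closed, the functions

$$z_j=\exp(\Phi_j+\mathrm i\theta_j)\quad\text{and}\quad\eta_p \tag{5}$$

are holomorphic coordinates, and $\Omega=\bigwedge d\log z_j\wedge\bigwedge d\eta_p$. The norm of $\Omega$ is constant because $\det V^{-1}\det W=1$. This gives the volume identity and Ricci-flatness. ∎

## 5. Supplement: the complex structure

In [Z, Lemma 2.2 and Proposition 2.3], the complex structure of $M$ is identified following LeBrun [LeB]. That argument analyses the singularities of transition functions, and then solves an overdetermined system by power series to match the volume forms. Explicit holomorphic functions are constructed for particular Gibbons–Hawking data in [L] and [M]. Our identity, with $\log|P|$ in place of $\psi$, gives such functions in general.

Let $I\subset\mathbb R^n$ be a convex domain, $J$ a Stein domain in $\eta$-space, and $P\not\equiv0$ a holomorphic function on $J$. Put

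$$B=I\times J,\qquad B^\circ=B\setminus\big(\Pi(\tau)\times\{P=0\}\big).$$

For each vertex $w$, take a copy of $(\mathbb C^*)^n\times J$ with coordinates $(z_w,\eta)$. Glue these copies over $\{P\ne0\}$ by the componentwise rule

$$z_w=P^{\,a_w-a_{w'}}z_{w'}. \tag{6}$$

The resulting manifold $Z^\circ$ carries the volume form $\Omega_Z=\bigwedge_jd\log z_{w,j}\wedge\bigwedge_pd\eta_p$.

For the standard simplex, $Z^\circ$ is the hypersurface $z_0\cdots z_n=P(\eta)$ minus the locus where two of the $z_k$ vanish. Zharkov's orbifold $X_{\mathcal T}$ corresponds to $J=\mathbb C$ and $P=\eta$. His hypersurface $Z_{\sigma,\tau}$ corresponds, up to a sign convention for the cone, to his polynomial $P=P_\sigma$. In both cases $Z^\circ$ omits the toric strata of codimension at least two.

**Theorem 5.** *In Theorem 4, suppose that $V,W$ are locally integrable on $B$ and satisfy Zharkov's distributional equation*

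$$\partial_{u_j}\partial_{u_k}W_{pq}+4\,\partial_{\eta_p}\partial_{\bar\eta_q}V_{jk}=-4\,\partial_{u_j}\partial_{u_k}\phi(u)\;\partial_{\eta_p}\partial_{\bar\eta_q}\log|P| . \tag{7}$$

*Suppose that $M$ is topologically trivial over a slice $\{u\}\times J$ with $u\notin\Pi(\tau)$; this is automatic for convex $J$. Then there is an equivariant holomorphic open embedding $M\to Z^\circ$ over $J$ which pulls $\Omega_Z$ back to $\Omega$. It is onto if $I=\mathbb R^n$ and the torus action extends to a holomorphic $(\mathbb C^*)^n$-action.*

The last condition is the form in which [Z] uses its completeness hypothesis.

*Proof.* First let $J$ be convex. By slicing, $\partial_{u_k}V_{ij}$ is totally symmetric and $W_{pq}\,d\eta_p\wedge d\bar\eta_q$ is closed in $\eta$, as distributions on $B$. The Poincaré lemma in $u$, with $\eta$ as a parameter, gives a real distribution $F$ with $F_{uu}=V$.

By (7), $W+4(F+\phi\log|P|)_{\eta\bar\eta}$ is affine in $u$. Its coefficients define closed real $(1,1)$-currents on $J$. By the $\partial\bar\partial$-lemma it therefore equals $4H_{\eta\bar\eta}$, with $H$ real and affine in $u$. Replacing $F$ by $F-H$, we obtain

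$$F+G=-\phi\log|P|,\qquad F_{uu}=V,\qquad 4G_{\eta\bar\eta}=W. \tag{8}$$

For each $w$ such that $Q_w$ meets $I$, put

$$\Phi_w=F+(a_w\cdot u)\log|P|\quad\text{on}\quad B_w=\{P\ne0\}\cup\{u\in Q_w\}.$$

These sets cover $B^\circ$. By (8), $\Phi_w$ has the same $uu$- and $\eta\bar\eta$-Hessians as a local potential. The difference is harmonic, so $\Phi_w$ is itself a smooth potential.

The set $B_w$ deformation retracts to a slice $\{u\}\times J$ with $u\in Q_w$, so it is contractible. Hence (5) defines $z_w$ globally over $B_w$. The map $(z_w,\eta)$ is injective, because $\Phi_w$ is strictly convex on each convex slice $\eta=\text{const}$.

By the definition of $\Phi_w$, the two sides of (6) have equal moduli. Their ratio is holomorphic on the connected set $\{P\ne0\}$, and so is constant. After adjusting constant phases, (6) holds. The maps $(z_w,\eta)$ therefore glue. The glued map is injective, since the charts of $Z^\circ$ are disjoint over $\{P=0\}$. The volume forms agree by the proof of Theorem 4.

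For general $J$, apply this over a cover by convex sets. On overlaps, the embeddings differ by invariant holomorphic maps to $(\mathbb C^*)^n$, which depend only on $\eta$. The Chern class of this cocycle is that of $M$ over a slice, which is zero. Since $J$ is Stein, $H^1(J,\mathcal O^*)\cong H^2(J,\mathbb Z)$. So the cocycle is a coboundary, and the embeddings can be adjusted to agree.

Under the final hypothesis, the image is $(\mathbb C^*)^n$-invariant and meets every orbit. ∎

**Scope of Theorem 5.** It is further asserted in [Z] that the fibration and the metric extend over the omitted strata. We do not prove this, and it plays no role in Theorems 1 and 4. The following example shows that smooth extension of the metric can fail.

On $\mathbb C^3\ni(z_0,z_1,\eta_2)$, put $P=\eta_1=z_0z_1$. Consider the pulled-back conifold potential [CO]

$$\varrho=c\,\big((1+|\eta_2|^2)(|z_0|^2+|z_1|^2)\big)^{2/3}.$$

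Off the line $z_0=z_1=0$, its complex Hessian is positive with constant determinant. For $\omega=2\mathrm i\partial\bar\partial\varrho$ on $\mathbb C^3$, the circle action $(e^{-\mathrm i\theta}z_0,e^{\mathrm i\theta}z_1,\eta_2)$ has moment map

$$u=\tfrac43\,\varrho\,\frac{|z_1|^2-|z_0|^2}{|z_0|^2+|z_1|^2},$$

and $(u,\eta)$ identifies $\mathbb C^3/S^1$ with $\mathbb R\times\mathbb C^2$.

For suitable $c$, the partial Legendre transforms $F=-u\log|z_0|-\varrho$ and $u\log|z_1|-\varrho$ are potentials as in Theorem 4. With $\phi=\max(0,u)$, the function

$$G=-F-\phi\log|P|=\varrho-|u|\log\max(|z_0|,|z_1|)$$

is continuous. Slicing as in Section 3 gives local integrability of $V,W$ and (8), and hence (7). Yet $|d\eta_2|_h\to\infty$ at the line, so the metric does not extend smoothly. For $n=1$ and $l=2$, a local volume-preserving holomorphic change of $\eta$ transfers this example to $P=P_\sigma$.
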